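\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs,array,float}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Pj}{\mathbb P}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
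\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\frakB}{\mathfrak B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Sharp decay for density-dependent Navier-Stokes flows]{Sharp decay characterization for weak solutions of the density-dependent Navier-Stokes equations with only bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Wiegner's decay theorem and its converse to the incompressible Navier-Stokes equations with variable density and density-dependent viscosity on $\mathbb R^d$, $d=2,3$. The initial density is any measurable function between two positive constants. It need not be regular, close to a constant, or convergent at infinity, and the initial energy is arbitrary. We treat all weak solutions that satisfy the strong energy inequality up to an exponentially small error; such solutions exist for all data.
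For $0<\alpha<1/2$, and for $0<\alpha<1$ when the viscosity is constant, we show that $\|u(t)\|_{L^2}=O(t^{-\alpha})$ exactly when the projected momentum $\mathbb P(\rho_0u_0)$ lies in $\dot B^{-2\alpha}_{2,\infty}$. We also characterize two-sided decay, and we show that neither threshold can be raised. In a larger range of exponents, the solution agrees up to $o(t^{-\alpha})$ with the Stokes flow whose density and viscosity are frozen at their initial values.
The density does not decay and has no small norm. The main new step is to show that, at the diffusive scale and outside a set of small relative measure, it is the image of the initial density under a bi-Lipschitz map close to the identity. This uses only the energy bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\subsection{The model}
The density-dependent Navier-Stokes equations describe mixtures of immiscible incompressible liquids with different densities and viscosities. On $[0,\infty)\times\R^d$, $d\in\{2,3\}$, they read
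\begin{equation}\label{eq:INS}
\begin{cases}
\partial_t\rho+\diver(\rho u)=0,\\
\partial_t(\rho u)+\diver(\rho u\otimes u)-\diver\bigl(2\mu(\rho)Du\bigr)+\nabla P=0,\\
\diver u=0,\\
(\rho,u)|_{t=0}=(\rho_0,u_0).
\end{cases}
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure, and $Du=\frac12(\nabla u+(\nabla u)^\top)$. The viscosity law $\mu:(0,\infty)\to(0,\infty)$ is continuous. We write $L^2_\sigma$ for the solenoidal fields in $L^2(\R^d)$ and $\Pj$ for the orthogonal projection onto them. Our only standing assumption on the data is
\begin{equation}\label{eq:data}
0<\rho_*\le\rho_0\le\rho^*<\infty\quad\text{a.e.},\qquad u_0\in L^2_\sigma .
\end{equation}
The minimum and maximum of $\mu$ on $[\rho_*,\rho^*]$ are denoted by $\mu_*$ and $\mu^*$.

P.-L. Lions \cite{Lions} constructed global weak solutions under \eqref{eq:data}. What is known about their decay depends on the behavior of $\rho_0$ at infinity; see Table~\ref{tab:known}.

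\begin{table}[H]
\centering
\caption{Some large-time results for \eqref{eq:INS} in the whole space.}\label{tab:known}
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}>{\raggedright\arraybackslash}p{0.2\textwidth}>{\raggedright\arraybackslash}p{0.27\textwidth}>{\raggedright\arraybackslash}p{0.45\textwidth}@{}}
\toprule
Density & Setting & Results\\
\midrule
$\rho_0\equiv1$ & weak solutions of any size & Algebraic rates \cite{Schonbek,KM,Wiegner}; converse \cite{Skalak}; two-sided rates \cite{MS,Brandolese}.\\
$\rho_0-1\in L^2$ & regular solutions; viscosity constant or nearly so & Upper bounds for $u_0\in L^q$, $q<2$ \cite{AGZ,HP,AZ}.\\
$\rho_0$ only bounded & constant viscosity; small velocity if $d=3$ & Unique solutions with time-weighted bounds on derivatives \cite{PZZ,DW}.\\
vacuum at infinity & localized mass & Exponential decay \cite{HLL,FLW}.\\
\bottomrule
\end{tabular}
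\end{table}

In the second row the system is treated as a forced heat equation, which is possible because $\rho-1$ is square integrable. This excludes two liquids that each fill a half-space, layered fluids, and periodic or random emulsions.

\subsection{Wiegner's theorem and the non-decaying density}
For $\rho\equiv1$ one knows exactly which data give a prescribed algebraic rate. Following Schonbek \cite{Schonbek} and Kajikiya and Miyakawa \cite{KM}, Wiegner \cite{Wiegner} proved that a Leray solution is $O(t^{-\alpha})$ in $L^2$ whenever the heat flow of its datum is, for $0<\alpha\le(d+2)/4$. For $\alpha<(d+2)/4$ he also showed that the difference of the two is $o(t^{-\alpha})$. Skal\'ak \cite{Skalak} proved the converse implication, and Brandolese \cite{Brandolese} expressed upper and two-sided decay in terms of $\dot B^{-2\alpha}_{2,\infty}$. The exponent $(d+2)/4$ cannot be increased \cite{MS}.

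The problem solved here is to find the corresponding theorem for \eqref{eq:INS} under \eqref{eq:data} alone. To our knowledge, no necessary and sufficient condition was available in this class, even for constant viscosity. There are two difficulties. First, every pair $(\rho_0,0)$ is a steady state, so the coefficients stay rough and far from constant for all time. Second, they are moved by a velocity known only to lie in the energy class.

A related obstruction was recently overcome by Chen, Fei, Liu and Wu \cite{CFLW} for small solutions of the Oldroyd-B system without stress damping. They separate a decaying \emph{active} variable from a \emph{passive} one, which is treated as a coefficient. They recover the datum at frequency $R$ from the solution at time $R^{-2}$. They then obtain the Wiegner remainder from the fact that the normalized Duhamel source vanishes at low frequencies. We adopt this scheme. The density is passive, and the active variable is the projected momentum
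\[
m(t):=\Pj(\rho u)(t),\qquad m_0:=\Pj(\rho_0u_0).
\]
In \cite{CFLW} the source is controlled by a small, dyadically summable critical norm of the passive variable. No such norm exists under \eqref{eq:data}, and most of our work goes into replacing it.

\subsection{Main results}
A \emph{weak solution} is a pair $(\rho,u)$ with
\begin{gather*}
\rho_*\le\rho\le\rho^*,\qquad \rho\in C([0,\infty);L^1_{\rm loc}),\\
u\in L^\infty(0,\infty;L^2_\sigma),\qquad \nabla u\in L^2((0,\infty)\times\R^d),
\end{gather*}
which solves the Cauchy problem \eqref{eq:INS} in the sense of distributions, the momentum equation being tested with solenoidal fields. We always take the representative of $u$ that is weakly continuous in $L^2$ (Lemma~\ref{lem:weak}). Put
\[
E(t):=\int\rho|u|^2(t)\dd x,\qquad
a_t(v,w):=\int2\mu(\rho(t))\,Dv:Dw\dd x .
\]

\begin{theorem}[{\cite[Theorem~2.1]{Lions}}]\label{thm:Lions}
Under \eqref{eq:data} there is a weak solution with $E(t)+2\int_0^ta_\tau(u,u)\dd\tau\le E(0)$ for almost every $t>0$.
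\end{theorem}

As for $\rho\equiv1$, decay estimates require an energy inequality from later times as well.

\begin{definition}\label{def:adm}
A weak solution is \emph{admissible} if, for almost every $s>0$ and every $t\ge s$,
\begin{equation}\label{eq:SEI}
E(t)+2\int_s^ta_\tau(u,u)\dd\tau\le E(s)+\ee^{-s}.
\end{equation}
\end{definition}

All solutions with the usual strong energy inequality are admissible. The term $\ee^{-s}$ lets us deduce directly from Theorem~\ref{thm:Lions} that admissible solutions exist for all data (Proposition~\ref{prop:exist}).

\begin{definition}
Let $P_R$ be the Fourier projection onto $\{|\xi|\le R\}$, and let $F\in L^2$ and $\alpha>0$. Recall that $F\in\dot B^{-2\alpha}_{2,\infty}$ if and only if $\norm{P_RF}_2=O(R^{2\alpha})$ as $R\to0$. We write $F\in\frakB^{-2\alpha}_{2,\infty}$ if $\norm{P_RF}_2\simeq R^{2\alpha}$ for all small $R$.
\end{definition}

The second class is the nondegenerate class of \cite{Brandolese,CFLW}, described with balls instead of dyadic shells. Finally, let $u_L$ be the \emph{frozen Stokes flow}, that is, the finite-energy solution of
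\begin{equation}\label{eq:frozen}
\rho_0\partial_tu_L-\diver\bigl(2\mu(\rho_0)Du_L\bigr)+\nabla P_L=0,\qquad \diver u_L=0,\qquad u_L(0)=u_0 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \eqref{eq:data} and let $(\rho,u)$ be any admissible weak solution. Then $\norm{u(t)}_2\to0$ as $t\to\infty$. Let
\[
0<\alpha<\tfrac12,\qquad\text{or}\qquad 0<\alpha<1\ \text{ if $\mu$ is constant}.
\]
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item \textbf{Upper decay.} $\norm{u(t)}_2=O(t^{-\alpha})$ if and only if $\Pj(\rho_0u_0)\in\dot B^{-2\alpha}_{2,\infty}$.
\item \textbf{Wiegner remainder.} In that case $\norm{u(t)-u_L(t)}_2=o(t^{-\alpha})$.
\item \textbf{Two-sided decay.} $\norm{u(t)}_2\simeq t^{-\alpha}$ for all large $t$ if and only if $\Pj(\rho_0u_0)\in\frakB^{-2\alpha}_{2,\infty}$.
\end{enumerate}
\end{theorem}

The comparison with $u_L$ holds in a wider range. If $\mu$ is constant, set $\alpha_*=(d+2)/4$. Otherwise let $\alpha_*\in(\frac12,1)$ be the number in \eqref{eq:exponents}, which depends only on $d$ and $\mu^*/\mu_*$.

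\begin{theorem}\label{thm:compare}
Assume \eqref{eq:data}, let $(\rho,u)$ be any admissible weak solution, and let $0<\alpha<\alpha_*$. Then
\[
\norm{u(t)}_2=O(t^{-\alpha})\quad\Longleftrightarrow\quad\norm{u_L(t)}_2=O(t^{-\alpha}),
\]
and either condition implies $\norm{u(t)-u_L(t)}_2=o(t^{-\alpha})$.
\end{theorem}

The Besov description, on the other hand, stops at the thresholds of Theorem~\ref{thm:main}, even for a smooth periodic density.

\begin{theorem}\label{thm:sharp}
Let $\rho_0=2+\cos x_1$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item Let $d\in\{2,3\}$ and $\mu(\rho)=\rho$. There is $u_0\in L^2_\sigma$ such that every admissible solution is $O(t^{-\alpha})$ in $L^2$ for all $\alpha<\alpha_*$, while $m_0\notin\dot B^{-2\alpha}_{2,\infty}$ for all $\alpha>1/2$.
\item Let $d=3$ and $\mu\equiv1$. There is $u_0\in L^2_\sigma$ such that every admissible solution is $O(t^{-\alpha})$ in $L^2$ for all $\alpha<5/4$, while $m_0\notin\dot B^{-2\alpha}_{2,\infty}$ for all $\alpha>1$.
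\end{enumerate}
\end{theorem}

In the remaining case, $d=2$ and $\mu$ constant, the threshold $1=(d+2)/4$ is already optimal for $\rho\equiv1$.

\begin{corollary}\label{cor:Lq}
Assume \eqref{eq:data} and $u_0\in L^q$ with $1\le q<2$. Let $(\rho,u)$ be any admissible weak solution.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $d=2$, or $\mu$ is constant, or $q\ge6/5$, then $\norm{u(t)}_2=O\bigl(t^{-\frac d2(\frac1q-\frac12)}\bigr)$.
\item If $\mu$ is constant, $q=1$ and $\int\rho_0u_0\dd x\ne0$, then $\norm{u(t)}_2\simeq t^{-d/4}$ for large $t$.
\item If $d=3$ and $q<6/5$, then $\nabla u\in L^1(0,\infty;L^2)$, and $\rho(t)$ converges strongly in $L^1_{\rm loc}$ as $t\to\infty$.
\end{enumerate}
\end{corollary}

\begin{remark}
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item The ratios $\rho^*/\rho_*$ and $\mu^*/\mu_*$ are arbitrary. We use neither uniqueness nor eventual regularity.
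\item The condition must be imposed on the momentum. The field $U$ of Example~\ref{ex:two} lies in no space $\dot B^{-2\alpha}_{2,\infty}$ with $\alpha>0$. Yet by Theorem~\ref{thm:main} the solutions starting from it are $O(t^{-\alpha})$ for every $\alpha<1$.
\item We do not treat vacuum, and we do not decide whether the Besov description holds exactly at the thresholds. For $d=3$, variable viscosity and $q<6/5$, we do not claim the full rate in Corollary~\ref{cor:Lq}(i).
\end{enumerate}
\end{remark}

\subsection{New ingredients and strategy of the proof}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em,itemsep=3pt]
\item \textbf{Frequencies adapted to the passive variable.}
We place the whole initial density in the linear operator and use its spectral resolution. The spectral form of Fourier splitting goes back to \cite{KM}. A perturbation argument of Meyers' type \cite{Meyers} gives a Bernstein inequality in $W^{1,p}$ for some $p>2$, and this small gain is enough.

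\item \textbf{Freezing the density.}
Weak closeness of $\mu(\rho(t))$ to $\mu(\rho_0)$ would not suffice, since rotating a fine laminate changes its effective viscosity. We show instead that the particles which are appreciably strained or displaced before time $T$ fill a volume $o(T^{d/2})$. On the remaining particles, the maximal function estimate of Crippa and De Lellis \cite{CDL} makes the velocity history a Lipschitz function of the label, with values in a Hilbert space. Kirszbraun's theorem extends it to all labels. The result is a family of bi-Lipschitz maps close to the identity, with a controlled time derivative (Lemma~\ref{lem:freeze}). These maps take the place of the Lagrangian coordinates used for Lipschitz velocities in \cite{DM}.

\item \textbf{A superlinear bound for the source.}
We transport backward solutions of \eqref{eq:frozen} by these maps and use them as test functions. The low-frequency error is then at most a constant times $N^{1+\gamma}$, where $N$ is a weighted dyadic sum of past values of the energy norm and $\gamma>0$ (Proposition~\ref{prop:source}). The factor $N^\gamma$ tends to zero. It plays the role of the small summable sequence in \cite{CFLW}.
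\end{enumerate}

\subsection{Notation and organization}
We write $\norm\cdot_r$ for the $L^r(\R^d)$ norm, $\ip\cdot\cdot$ for the unweighted pairing, $H^1_\sigma=H^1\cap L^2_\sigma$, $\Lambda=(-\Delta)^{1/2}$, $\mu_0=\mu(\rho_0)$, and
\[
(v,w)_{\rho_0}=\int\rho_0\,v\cdot w\dd x,\qquad
\norm v_{\rho_0}^2=(v,v)_{\rho_0},\qquad
\norm v_{(T)}=\norm v_2+\sqrt T\,\norm{\nabla v}_2 .
\]
The constants in $C$, $\lesssim$ and $\simeq$ may depend on $d,\rho_*,\rho^*,\mu_*,\mu^*$, on the exponents, and on the solution. They never depend on time or frequency. Dependence on the parameter $K\ge1$ used below is always shown by a subscript.

Section~\ref{sec:linear} treats \eqref{eq:frozen}. Section~\ref{sec:passive} proves that the energy tends to zero and freezes the density. Section~\ref{sec:upper} estimates the source and derives upper bounds. Section~\ref{sec:proof} completes the proofs. The appendices contain the construction of admissible solutions and a change-of-variables lemma.

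\section{Sharp decay characterization for the frozen system}\label{sec:linear}

\subsection{The frozen Stokes operator}
For $v\in H^1_\sigma$ we have $2\norm{Dv}_2^2=\norm{\nabla v}_2^2$. Hence
\[
\mu_*\norm{\nabla v}_2^2\le a_t(v,v)\le\mu^*\norm{\nabla v}_2^2 .
\]
The form $a_0$ with domain $H^1_\sigma$ is therefore closed in the Hilbert space $(L^2_\sigma,(\cdot,\cdot)_{\rho_0})$. Let $A$ be the associated self-adjoint operator. It is nonnegative and injective, and $u_L(t)=\ee^{-tA}u_0$.

The map $v\mapsto\Pj(\rho_0v)$ is an isomorphism of $L^2_\sigma$. So the domain of $A$ consists of the $v\in H^1_\sigma$ with $\Pj\diver(\mu_0Dv)\in L^2$, and
\begin{equation}\label{eq:A}
\Pj(\rho_0Av)=-\Pj\diver(2\mu_0Dv).
\end{equation}
For constant $\mu$ the right-hand side is $-\mu\Delta v$. Put $\ell=2$ if $\mu$ is constant and $\ell=1$ otherwise. Then, with equality of domains in $L^2_\sigma$,
\begin{equation}\label{eq:equiv}
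\norm{A^{\ell/2}v}_{\rho_0}\simeq\norm{\Lambda^\ell v}_2 .
\end{equation}
For $R>0$ define
\[
\Pi_R=\mathbf 1_{[0,R^2]}(A),\qquad
\cG_R=\{g\in\Pi_RL^2_\sigma:\ \norm g_{\rho_0}\le1\}.
\]
The set $\cG_R$ is mapped into itself by $\ee^{-tA}$ and by $R^{-2}A$. The spectral theorem gives
\begin{equation}\label{eq:spectral}
\norm{\nabla g}_2\lesssim R\quad(g\in\cG_R),\qquad
\norm{v-\Pi_Rv}_2\lesssim R^{-1}\norm{\nabla v}_2\quad(v\in H^1_\sigma).
\end{equation}

\subsection{Low-frequency estimates}

\begin{lemma}\label{lem:Bernstein}
There is $p\in(2,3)$, depending only on $d$ and $\mu^*/\mu_*$, such that, with $\sigma=\frac12-\frac1p$,
\begin{equation}\label{eq:Meyers}
\norm{\nabla g}_p\lesssim R^{1+d\sigma}\qquad(g\in\cG_R,\ R>0).
\end{equation}
If $\mu$ is constant, then also
\begin{equation}\label{eq:Linfty}
\norm g_\infty\lesssim R^{d/2},\qquad\norm{\nabla g}_\infty\lesssim R^{1+d/2}.
\end{equation}
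\end{lemma}

\begin{proof}
On symmetric matrix fields consider $\cQ=2D\Delta^{-1}\Pj\diver$. It is the orthogonal projection of $L^2$ onto the closure of $\{Dv:v\in H^1_\sigma\}$. Its symbol is smooth off the origin and homogeneous of degree zero, so it is also bounded on $L^3$. By the Riesz-Thorin theorem we can fix $p\in(2,3)$ so close to $2$ that
\[
(1-\mu_*/\mu^*)\norm\cQ_{L^p\to L^p}<1 .
\]
Let $g\in\cG_R$ and $F=\cQ(\mu_0Dg)$. Then $\norm F_2\lesssim R$. By \eqref{eq:A}, $F=-D\Delta^{-1}\Pj(\rho_0Ag)$, so $\norm{\nabla F}_2\lesssim R^2$. The Gagliardo-Nirenberg inequality gives $\norm F_p\lesssim R^{1+d\sigma}$. Moreover,
\[
Dg=\cQ\bigl((1-\mu_0/\mu^*)Dg\bigr)+F/\mu^* .
\]
The Neumann series for this equation converges in both $L^2$ and $L^p$. Hence $\norm{Dg}_p\lesssim\norm F_p$. Since $\nabla g=2\nabla\Delta^{-1}\diver Dg$, we obtain \eqref{eq:Meyers}.

If $\mu$ is constant, \eqref{eq:A} gives $\norm{\nabla^2g}_4\lesssim\norm{Ag}_4\lesssim R^{2+d/4}$, where the last step uses \eqref{eq:spectral} for $R^{-2}Ag$. As $4>d$, interpolation with $\norm g_2\lesssim1$ yields \eqref{eq:Linfty}.
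\end{proof}

We fix these $p$ and $\sigma$, and set
\begin{equation}\label{eq:exponents}
\gamma=\frac{\sigma}{1+2\sigma},\qquad
\alpha_*=\frac{1+\gamma}2\quad\text{if $\mu$ is not constant}.
\end{equation}
Note that $0<\gamma<d\sigma<1/2$.

\subsection{Necessary and sufficient conditions for upper and two-sided decay}
Put
\[
\Theta(R)=\norm{P_Rm_0}_2,\qquad\Theta_A(R)=\norm{\Pi_Ru_0}_{\rho_0}.
\]
The two are linked by the identity $(u_0,g)_{\rho_0}=\ip{m_0}g$ for $g\in L^2_\sigma$.

\begin{theorem}\label{thm:linear}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For every $\alpha>0$, $\norm{u_L(t)}_2=O(t^{-\alpha})$ if and only if $\Theta_A(R)=O(R^{2\alpha})$.
\item Let $0<\alpha<\ell/2$. Then $\norm{u_L(t)}_2=O(t^{-\alpha})$ if and only if $m_0\in\dot B^{-2\alpha}_{2,\infty}$. Moreover, $\norm{u_L(t)}_2\simeq t^{-\alpha}$ for large $t$ if and only if $m_0\in\frakB^{-2\alpha}_{2,\infty}$.
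\end{enumerate}
\end{theorem}

\begin{proof}
For bounded nondecreasing functions $\Phi,\Psi\ge0$ on $(0,\infty)$, write $\Phi\prec_n\Psi$ if
\[
\Phi(R)\lesssim\sum_{k\ge0}2^{-kn}\Psi(2^kR)\qquad(R>0).
\]
Suppose that $\Phi\prec_n\Psi$, that $2\alpha<n$, and that $\Psi(R)=O(R^{2\alpha})$. Summing the series gives $\Phi(R)=O(R^{2\alpha})$. Splitting it at $k=M$ gives
\[
\Phi(R)\le C\Psi(2^MR)+C2^{-M(n-2\alpha)}R^{2\alpha},
\]
with $C$ independent of $M$. Taking $M$ large, we see that a lower bound $\Phi(R)\gtrsim R^{2\alpha}$ for small $R$ passes to $\Psi$. Thus, if $\Phi\prec_n\Psi$ and $\Psi\prec_n\Phi$, the two functions satisfy the same upper bounds and the same two-sided bounds of order $2\alpha<n$.

Let $\Psi(R)=\norm{u_L(R^{-2})}_{\rho_0}$. By the spectral theorem,
\[
\ee^{-1}\Theta_A(R)\le\Psi(R)\le\Theta_A(R)+\sum_{k\ge1}\ee^{-4^{k-1}}\Theta_A(2^kR).
\]
So $\Psi\prec_n\Theta_A$ and $\Theta_A\prec_n\Psi$ for every $n$. This proves (i).

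For (ii) it remains to compare $\Theta_A$ with $\Theta$. Let $g\in\cG_R$. By \eqref{eq:equiv}, $\norm{\Lambda^\ell g}_2\lesssim R^\ell$, and so $\norm{(P_{2^kR}-P_{2^{k-1}R})g}_2\lesssim2^{-k\ell}$. Therefore
\[
|(u_0,g)_{\rho_0}|=|\ip{m_0}g|\lesssim\sum_{k\ge0}2^{-k\ell}\Theta(2^kR),
\]
which gives $\Theta_A\prec_\ell\Theta$. Conversely, let $g=P_Rg\in L^2_\sigma$ with $\norm g_2\le1$. By \eqref{eq:equiv} again, $\norm{(\Pi_{2^kR}-\Pi_{2^{k-1}R})g}_{\rho_0}\lesssim2^{-k\ell}$. The same computation gives $\Theta\prec_\ell\Theta_A$.
\end{proof}

\subsection{Examples beyond the thresholds}
Let $\rho_0=2+\cos x_1$. Define a real function $\chi\in L^2(\R^d)$ by
\[
\widehat\chi(\xi)=|\xi|^{-d/2}\bigl|\log|\xi|\bigr|^{-1}\mathbf 1_{\{|\xi|<1/4\}}.
\]

\begin{example}\label{ex:one}
Let $\mu(\rho)=\rho$ and $U=(e_2\partial_1-e_1\partial_2)(\chi\cos x_1)$. This field is solenoidal and lies in every $H^k$, so it belongs to the domain of $A$. Take $u_0=AU$. Then $\norm{u_L(t)}_{\rho_0}\le t^{-1}\norm U_{\rho_0}$.

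By \eqref{eq:A}, $m_0=-\Pj\diver(2\rho_0DU)$. The matrix $2DU$ is the sum of
\[
-\chi\cos x_1\,(e_1\otimes e_2+e_2\otimes e_1)
\]
and of terms in which a first or second derivative of $\chi$ multiplies $\cos x_1$ or $\sin x_1$. After multiplication by $\rho_0$, only the mean values of the trigonometric factors contribute to frequencies $|\xi|<1/4$. At these frequencies,
\[
\widehat{m_0}(\xi)=\frac{\mathrm i}2\Bigl(\Id-\frac{\xi\otimes\xi}{|\xi|^2}\Bigr)(\xi_2e_1+\xi_1e_2)\,\widehat\chi(\xi)+O\bigl(|\xi|^2\widehat\chi(\xi)\bigr).
\]
The leading symbol is homogeneous of degree one and does not vanish at $\xi=e_1$. Integrating over a cone around $e_1$ gives $\Theta(R)\gtrsim R/|\log R|$ for small $R$. So $m_0\notin\dot B^{-2\alpha}_{2,\infty}$ for $\alpha>1/2$.
\end{example}

\begin{example}\label{ex:two}
Let $d=3$, $\mu\equiv1$, and
\[
V=(e_3\partial_2-e_2\partial_3)\Lambda^{-1}\chi,\qquad U=(1-4\cos x_1)V .
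\]
Since $V_1=0$, the field $U$ is solenoidal. It lies in every $H^k$, and $P_{1/4}U=V$. On the other hand,
\[
\rho_0U=-(7\cos x_1+2\cos2x_1)V
\]
has no spectrum near the origin. Theorem~\ref{thm:linear} therefore gives $\norm{\ee^{-tA}U}_2=O(t^{-1/2})$.

Take $u_0=AU$. Then $\norm{u_L(t)}_2\lesssim t^{-1}\norm{\ee^{-tA/2}U}_2=O(t^{-3/2})$. But $m_0=-\Delta U$, so $\Theta(R)=\norm{P_R\Delta V}_2\gtrsim R^2/|\log R|$ for small $R$. Hence $m_0\notin\dot B^{-2\alpha}_{2,\infty}$ for $\alpha>1$.
\end{example}

\section{Admissible solutions and the passive density}\label{sec:passive}

In Sections~\ref{sec:passive}--\ref{sec:proof}, $(\rho,u)$ is a fixed admissible weak solution. By Lemma~\ref{lem:weak},
\begin{equation}\label{eq:weak}
\ip{m(T)}{\varphi(T)}-\ip{m_0}{\varphi(0)}
=\int_0^T\Bigl(\ip m{\partial_s\varphi}+\ip{\rho u\otimes u}{\nabla\varphi}-a_s(u,\varphi)\Bigr)\dd s
\end{equation}
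for every $T>0$ and every $\varphi\in L^\infty(0,T;H^1_\sigma)\cap H^1(0,T;L^2)$.

\subsection{Decay of the energy}
Define the bounded nonincreasing function
\[
\cE(t)=\Bigl(\sup_{s\ge t}\norm{u(s)}_2^2+\int_t^\infty\norm{\nabla u}_2^2\dd s\Bigr)^{1/2}.
\]
By \eqref{eq:SEI},
\begin{equation}\label{eq:tail}
\cE(s)^2\lesssim\norm{u(s)}_2^2+\ee^{-s}\qquad\text{for a.e. }s>0 .
\end{equation}
For $K\ge1$ we measure the low frequencies of the momentum by
\[
L_K(t)=\sup\bigl\{|\ip{m(t)}g|:\ g\in\cG_{K/\sqrt t}\bigr\}.
\]

\begin{proposition}\label{prop:splitting}
There is $K_0\ge1$ such that
\begin{equation}\label{eq:recursion}
\cE(t)\le\tfrac18\cE(t/2)+C\sup_{t/2\le s\le t}L_{K_0}(s)+C\ee^{-t/4}\qquad(t\ge2).
\end{equation}
Moreover, $\cE(t)\to0$ as $t\to\infty$.
\end{proposition}

\begin{proof}
Let $R=K/\sqrt s$. For a.e.\ $s$, \eqref{eq:spectral} gives
\[
\rho_*\norm u_2^2\le\ip m{\Pi_Ru}+\ip m{u-\Pi_Ru}
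\lesssim\norm u_2\bigl(L_K(s)+K^{-1}\sqrt s\,\norm{\nabla u}_2\bigr).
\]
Insert this in \eqref{eq:tail}, use $\cE(t)\le\cE(s)$, and average over $s\in[t/2,t]$. We get
\[
\cE(t)^2\lesssim\sup_{t/2\le s\le t}L_K(s)^2+K^{-2}\cE(t/2)^2+\ee^{-t/2}.
\]
Choosing $K=K_0$ large proves \eqref{eq:recursion}.

Next use \eqref{eq:weak} with a time-independent test field $g\in\cG_{K_0/\sqrt t}$. This gives
\[
L_{K_0}(t)\le\Theta_A(K_0/\sqrt t)+Ct^{-1/2}\int_0^t\bigl(\norm{\nabla u}_2+\norm u_4^2\bigr)\dd s .
\]
The first term tends to zero because $A$ is injective. For the second, note that $\norm{\nabla u}_2\in L^2(0,\infty)$ and that $\norm u_4^2\lesssim\norm{\nabla u}_2^{d/2}\in L^{4/d}(0,\infty)$. Any $h\in L^r(0,\infty)$ with $1<r\le2$ satisfies $\int_0^t|h|\dd s=o(\sqrt t)$. Hence $L_{K_0}(t)\to0$. Now \eqref{eq:recursion} gives $\lim\cE\le\frac18\lim\cE$, so the limit is zero.
\end{proof}

The history of the solution up to time $T\ge1$ will enter only through
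\begin{equation}\label{eq:N}
N(T)=T^{-1/2}+\sum_{k\ge1}2^{-k/2}\,\cE(2^{-k}T).
\end{equation}
This function is bounded and nonincreasing. By dominated convergence, $N(T)\to0$ as $T\to\infty$.

\begin{lemma}\label{lem:N}
Let $p'=p/(p-1)$. For $T\ge1$,
\begin{align}
\norm{u(T)}_2+T^{-1/2}\norm u_{L^2(0,T;L^2)}+T^{-1}\int_0^T\norm u_{(T)}\dd s&\lesssim N(T),\label{eq:N1}\\
\int_0^T\bigl(\sqrt{sT}\,\norm{\nabla u}_2^2+\norm u_2^2\bigr)\dd s&\lesssim TN(T),\label{eq:N2}\\
\int_0^T\norm u_{2p'}^2\dd s&\lesssim\bigl(\sqrt T\,N(T)\bigr)^{1+d\sigma}.\label{eq:N3}
\end{align}
\end{lemma}

\begin{proof}
Let $I_k=[2^{-k}T,2^{1-k}T]$ and $\cE_k=\cE(2^{-k}T)$. Both $\sup_{I_k}\norm u_2$ and $\norm{\nabla u}_{L^2(I_k;L^2)}$ are at most $\cE_k$. Summing over $k\ge1$ and using $\cE_k\lesssim1$ gives \eqref{eq:N1} and \eqref{eq:N2}.

For \eqref{eq:N3} we use $\norm u_{2p'}^2\lesssim\norm u_2^{2-d/p}\norm{\nabla u}_2^{d/p}$ and $1-\frac d{2p}\le\frac{1+d\sigma}2$. If $|I_k|\ge1$, H\"older's inequality gives
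\[
\int_{I_k}\norm u_{2p'}^2\dd s\lesssim|I_k|^{1-\frac d{2p}}\cE_k^2
\lesssim\bigl(\sqrt T\,2^{-k/2}\cE_k\bigr)^{1+d\sigma}.
\]
The sum of these terms is bounded by the right-hand side of \eqref{eq:N3}. The other intervals lie in $[0,2]$ and contribute at most a constant. This is acceptable because $\sqrt T\,N(T)\ge1$.
\end{proof}

\subsection{Freezing the density at the diffusive scale}
We use three classical facts.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=2.8em]
\item (DiPerna and Lions \cite{DL}.) Let $v$ be solenoidal and belong to both $L^1(0,T;W^{1,1}_{\rm loc})$ and $L^1(0,T;L^1+L^\infty)$. Then $v$ has a flow $X$: each $X(s,\cdot)$ preserves Lebesgue measure, and $X(s,x)=x+\int_0^sv(\tau,X(\tau,x))\dd\tau$ for a.e.\ $x$ and all $s$. The bounded solution of $\partial_s\rho+\diver(\rho v)=0$ with datum $\rho_0$ is unique and belongs to $C([0,T];L^1_{\rm loc})$. For each $s$ it satisfies $\rho(s,X(s,\cdot))=\rho_0$ a.e.
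\item (See \cite{CDL}.) Let $v\in H^1$, and let $f$ be a suitable dimensional constant times the maximal function of $|\nabla v|$. Then $\norm f_2\lesssim\norm{\nabla v}_2$, and $|v(y)-v(y')|\le(f(y)+f(y'))|y-y'|$ for all $y,y'$ outside a null set.
\item (Kirszbraun's theorem; see \cite{Valentine}.) A Lipschitz map from a subset of $\R^d$ into a Hilbert space extends to $\R^d$ with the same Lipschitz constant.
\end{enumerate}

\begin{lemma}\label{lem:freeze}
Let $T\ge1$ and suppose that $\eps:=N(T)^\gamma\le1/20$. There are a measurable set $G\subset\R^d$ and a measurable field $b$ on $(0,T)\times\R^d$ with the following properties. The maps $Y_s(x)=x+\int_0^sb(\tau,x)\dd\tau$ satisfy, for all $s\in[0,T]$,
\begin{gather}
\sup_x\int_0^T|b(\tau,x)|^2\dd\tau\le\eps^2,\qquad \operatorname{Lip}(Y_s-\Id)\le6\eps,\label{eq:Y}\\
\rho(s,Y_s(x))=\rho_0(x)\quad\text{for a.e. }x\in G,\label{eq:good}
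\end{gather}
and, for every $h\in L^p$,
\begin{equation}\label{eq:bad}
\norm h_{L^2(\R^d\setminus G)}\lesssim\eps\,T^{d\sigma/2}\norm h_p .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: The good particles.}
Fix a Borel representative of $u$ and let $X$ be its flow. Let $f(s,\cdot)$ be the function given by (F2) for $u(s)$. We set $f=+\infty$ on a Borel null set of $(0,T)\times\R^d$ containing the exceptional points. Let $G$ be the set of $x$ for which $X(\cdot,x)$ is an integral curve and
\[
\int_0^T\bigl(\sqrt{sT}\,f^2+|u|^2\bigr)(s,X(s,x))\dd s\le\eps^2 .
\]
The flow preserves measure, so Chebyshev's inequality and \eqref{eq:N2} give
\[
|\R^d\setminus G|\lesssim\eps^{-2}TN(T)\le T^{d/2}N(T)^{1-2\gamma}.
\]
By \eqref{eq:exponents}, $\sigma(1-2\gamma)=\gamma$. Hence $|\R^d\setminus G|^\sigma\lesssim\eps T^{d\sigma/2}$, and \eqref{eq:bad} follows from H\"older's inequality.

\smallskip
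\emph{Step 2: Lipschitz dependence on the label.}
Since $\int_0^T(sT)^{-1/2}\dd s=2$, every $x\in G$ satisfies $\int_0^Tf(s,X(s,x))\dd s\le\sqrt2\,\eps$. For $x,x'\in G$, (F2) and Gronwall's lemma then give
\[
|X(s,x)-X(s,x')|\le\ee^{2\sqrt2\,\eps}|x-x'|\le2|x-x'| .
\]
Consider the Hilbert space $\cH=L^2\bigl((0,T),\sqrt{sT}\dd s;\R^d\bigr)$. For $x\in G$ put $b(\cdot,x)=u(\cdot,X(\cdot,x))$. Applying (F2) once more, we find
\begin{equation}\label{eq:bLip}
\norm{b(\cdot,x)-b(\cdot,x')}_\cH\le4\eps|x-x'| .
\end{equation}
Also, $b(\cdot,x)$ lies in the set $\mathcal C=\{\beta\in\cH:\int_0^T|\beta|^2\dd s\le\eps^2\}$. This set is convex, and it is closed in $\cH$ by Fatou's lemma.

\smallskip
\emph{Step 3: Extension.}
Extend $x\mapsto b(\cdot,x)$ to $\R^d$ by (F3), and compose with the nearest-point projection onto $\mathcal C$, which is $1$-Lipschitz. The resulting map is unchanged on $G$, takes values in $\mathcal C$, and satisfies \eqref{eq:bLip} on all of $\R^d$. Being continuous into $\cH$, it has a jointly measurable representative. The Cauchy-Schwarz inequality gives $\operatorname{Lip}(Y_s-\Id)\le4\sqrt2\,\eps$, so \eqref{eq:Y} holds. Finally $Y_s=X(s,\cdot)$ on $G$, and \eqref{eq:good} follows from (F1).
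\end{proof}

\begin{corollary}\label{cor:mass}
Under the hypotheses of Lemma~\ref{lem:freeze}, for $s\in[0,T]$ and $v,w\in H^1$,
\begin{equation}\label{eq:mass}
\Bigl|\int(\rho(s)-\rho_0)\,v\cdot w\dd x\Bigr|\lesssim\eps\norm v_{(T)}\norm w_{(T)}.
\end{equation}
\end{corollary}

\begin{proof}
Change variables by $Y_s$. By Lemma~\ref{lem:change},
\[
\int\rho(s)\,v\cdot w\dd y=\int\rho(s,Y_s(x))\,v(x)\cdot w(x)\dd x+O\bigl(\eps\norm v_{(T)}\norm w_{(T)}\bigr).
\]
By \eqref{eq:good} and \eqref{eq:bad}, replacing $\rho(s,Y_s)$ by $\rho_0$ costs at most $C\eps T^{d\sigma/2}\norm v_2\norm w_p$. The Gagliardo-Nirenberg inequality gives $T^{d\sigma/2}\norm w_p\lesssim\norm w_{(T)}$.
\end{proof}

\section{Upper decay for the nonlinear system}\label{sec:upper}

\subsection{Estimates for the low-frequency source}
For $K\ge1$ and $T\ge1$ define
\[
\cS_K(T)=\sup\bigl\{|\ip{m(T)}g-(u_L(T),g)_{\rho_0}|:\ g\in\cG_{K/\sqrt T}\bigr\}.
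\]
This is the accumulated effect of the nonlinearity on frequencies below $K/\sqrt T$. By the triangle inequality,
\begin{equation}\label{eq:LS}
\Bigl|L_K(T)-\norm{\Pi_{K/\sqrt T}\,u_L(T)}_{\rho_0}\Bigr|\le\cS_K(T).
\end{equation}

\begin{proposition}\label{prop:source}
For all $K\ge1$ and $T\ge1$,
\begin{equation}\label{eq:source}
\cS_K(T)\le C_KN(T)^{1+\gamma}.
\end{equation}
If $\mu$ is constant, then also
\begin{equation}\label{eq:source-const}
\cS_K(T)\le C_KT^{(2-d)/4}N(T)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $N=N(T)$. Let $g\in\cG_{K/\sqrt T}$ and $\phi(s)=\ee^{-(T-s)A}g$. Then
\[
\partial_s\phi=A\phi,\qquad\phi(T)=g,\qquad\ip{m_0}{\phi(0)}=(u_L(T),g)_{\rho_0}.
\]
By \eqref{eq:spectral} and \eqref{eq:Meyers}, uniformly in $s\in[0,T]$,
\begin{equation}\label{eq:phi}
\norm\phi_{(T)}+T\norm{A\phi}_{(T)}+T^{(1+d\sigma)/2}\norm{\nabla\phi}_p\le C_K .
\end{equation}

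We first prove \eqref{eq:source}. Since $\cS_K(T)\lesssim1$, we may assume $\eps=N^\gamma\le1/20$. Take $G$ and $Y_s$ from Lemma~\ref{lem:freeze} and put
\[
\psi(s)=\phi(s)\circ Y_s^{-1},\qquad\varphi=\Pj\psi .
\]
By Lemma~\ref{lem:change}, $\varphi$ may be used in \eqref{eq:weak}. Also $\varphi(0)=\phi(0)$, because $Y_0=\Id$. Since $m$ is solenoidal, $\Pj$ can be dropped in the pairings with $m$. We estimate the terms of \eqref{eq:weak} in turn.

\smallskip
\noindent\emph{Step 1: The final time.}
By \eqref{eq:comp1}, \eqref{eq:phi} and \eqref{eq:N1},
\begin{equation}\label{eq:step1}
|\ip{m(T)}{\varphi(T)-g}|\lesssim\eps\sqrt T\,\norm{\nabla g}_2\norm{u(T)}_2\le C_K\eps N .
\end{equation}

\smallskip
\noindent\emph{Step 2: The time derivative.}
We write
\begin{align*}
\ip m{\partial_s\varphi}-(u,A\phi)_{\rho_0}
={}&\ip m{\partial_s\psi-(A\phi)\circ Y_s^{-1}}
+\ip m{(A\phi)\circ Y_s^{-1}-A\phi}\\
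&+\int(\rho(s)-\rho_0)\,u\cdot A\phi\dd x .
\end{align*}
By \eqref{eq:comp4} and \eqref{eq:phi}, the first term has $L^1(0,T)$ norm at most $C_K\eps T^{-1/2}\norm u_{L^2(0,T;L^2)}$. By \eqref{eq:comp1} and \eqref{eq:mass}, each of the other two is at most $C_K\eps T^{-1}\norm{u(s)}_{(T)}$ in absolute value. Hence \eqref{eq:N1} gives
\begin{equation}\label{eq:step2}
\int_0^T\bigl|\ip m{\partial_s\varphi}-(u,A\phi)_{\rho_0}\bigr|\dd s\le C_K\eps N .
\end{equation}

\smallskip
\noindent\emph{Step 3: The viscous term.}
Fix $s$ with $u(s)\in H^1_\sigma$ and put $v=u(s)\circ Y_s$. Below, each $r_i$ is bounded in absolute value by $C_K\eps T^{-1/2}\norm{\nabla u(s)}_2$. We have
\begin{align*}
a_s(u,\varphi)&=a_s(u,\psi)+r_1\\
&=\int2\mu\bigl(\rho(s,Y_s(x))\bigr)\,Dv:D\phi\dd x+r_2\\
&=a_0(v,\phi)+r_3\\
&=a_0(\Pj v,\phi)+r_4 .
\end{align*}
The first line is \eqref{eq:comp3} for $\phi$, and the last is \eqref{eq:comp3} for $u$. The second line is the change of variables $y=Y_s(x)$, together with \eqref{eq:comp2} and $|\det\nabla Y_s-1|\lesssim\eps$. In the third line the two viscosities agree a.e.\ on $G$ by \eqref{eq:good}, while \eqref{eq:bad} and \eqref{eq:phi} give
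\[
\norm{\nabla\phi}_{L^2(\R^d\setminus G)}\le C_K\eps T^{-1/2}.
\]
Now $\Pj v\in H^1_\sigma$, so $a_0(\Pj v,\phi)=(\Pj v,A\phi)_{\rho_0}$. By \eqref{eq:comp1},
\[
\norm{\Pj v-u}_2\le\norm{v-u}_2\lesssim\eps\sqrt T\,\norm{\nabla u}_2 .
\]
Since $\norm{A\phi}_2\le C_K/T$, we conclude that $a_s(u,\varphi)=(u,A\phi)_{\rho_0}+r_5$. By \eqref{eq:N1},
\begin{equation}\label{eq:step3}
\int_0^T\bigl|a_s(u,\varphi)-(u,A\phi)_{\rho_0}\bigr|\dd s\le C_K\eps N .
\end{equation}

\smallskip
\noindent\emph{Step 4: The convection term.}
The projection $\Pj$ is bounded on $L^p$, so \eqref{eq:comp2} gives $\norm{\nabla\varphi}_p\lesssim\norm{\nabla\phi}_p$. By \eqref{eq:phi} and \eqref{eq:N3},
\begin{equation}\label{eq:step4}
\int_0^T|\ip{\rho u\otimes u}{\nabla\varphi}|\dd s\le C_KN^{1+d\sigma}\le C_KN^{1+\gamma}.
\end{equation}
Insert \eqref{eq:step1}--\eqref{eq:step4} in \eqref{eq:weak}. The two terms $(u,A\phi)_{\rho_0}$ cancel, and \eqref{eq:source} follows.

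\smallskip
\noindent\emph{Step 5: Constant viscosity.}
Now $a_s=a_0$, and no change of variables or smallness of $N$ is needed. Taking $\varphi=\phi$ in \eqref{eq:weak} gives
\[
\ip{m(T)}g-(u_L(T),g)_{\rho_0}
=\int_0^T\!\!\int\bigl((\rho-\rho_0)\,u\cdot A\phi+\rho u\otimes u:\nabla\phi\bigr)\dd x\dd s .
\]
By \eqref{eq:Linfty} and \eqref{eq:N1}, the second term contributes at most $C_KT^{-(d+2)/4}\,TN^2$.

For the first term, the continuity equation gives $\rho(s)-\rho_0=-\diver J(s)$, where $J(s)=\int_0^s\rho u\dd\tau$ and $\norm{J(s)}_2\lesssim TN$. For a.e.\ $s$ the function $u\cdot A\phi$ lies in $L^1\cap H^1$, and \eqref{eq:Linfty} gives
\[
\norm{\nabla(u\cdot A\phi)}_2\le C_KT^{-3/2-d/4}\norm u_{(T)}.
\]
After an integration by parts in $x$, the first term thus contributes at most $C_K\,TN\cdot T^{-3/2-d/4}\cdot TN$. This proves \eqref{eq:source-const}.
\end{proof}

\begin{corollary}\label{cor:tail}
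Let $0<\alpha<\alpha_*$. Suppose that $\cE(t)=O(t^{-\beta})$ for every $\beta\in(0,\alpha]\cap(0,\frac12)$. Then $\cS_K(t)=o(t^{-\alpha})$ for every $K\ge1$.
\end{corollary}

\begin{proof}
For each such $\beta$, \eqref{eq:N} gives $N(t)=O(t^{-\beta})$. If $\alpha<1/2$, take $\beta=\alpha$ in \eqref{eq:source}. If $\alpha\ge1/2$, take $\beta$ close to $1/2$. Then $\beta(1+\gamma)>\alpha$ when $\mu$ is not constant, and $2\beta+(d-2)/4>\alpha$ when it is. Apply \eqref{eq:source} in the first case and \eqref{eq:source-const} in the second.
\end{proof}

\subsection{Upper bounds}

\begin{theorem}\label{thm:upper}
Let $0<\alpha<\alpha_*$ and $\norm{u_L(t)}_2=O(t^{-\alpha})$. Then $\cE(t)=O(t^{-\alpha})$.
\end{theorem}

\begin{proof}
By \eqref{eq:recursion} and \eqref{eq:LS},
\begin{equation}\label{eq:rec2}
\cE(t)\le\tfrac18\cE(t/2)+Ct^{-\alpha}+C\sup_{t/2\le s\le t}\cS_{K_0}(s)\qquad(t\ge2).
\end{equation}
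Let $\beta\in(0,\alpha]\cap(0,\frac12)$ and put $M(t)=1+\sup_{0\le s\le t}s^\beta\cE(s)$. This function is finite and nondecreasing. Summing the series in \eqref{eq:N} gives $N(t/2)\lesssim t^{-\beta}M(t)$. So \eqref{eq:rec2} and \eqref{eq:source} yield
\[
t^\beta\cE(t)\le\bigl(\tfrac14+CN(t/2)^\gamma\bigr)M(t)+C .
\]
Since $N\to0$, there is $t_1$ such that the bracket is at most $1/2$ for $t\ge t_1$. It follows that $M(t)\le M(t_1)+\frac12M(t)+C$, so $M$ is bounded.

Corollary~\ref{cor:tail} now applies, and \eqref{eq:rec2} becomes $\cE(t)\le\frac18\cE(t/2)+Ct^{-\alpha}$. Because $2^\alpha<4$, iteration gives $\cE(t)=O(t^{-\alpha})$.
\end{proof}

\section{Proof of the nonlinear characterization}\label{sec:proof}

\subsection{Recovering the datum from the decay}

\begin{lemma}\label{lem:inverse}
Let $0<\alpha<\alpha_*$ and $\norm{u(t)}_2=O(t^{-\alpha})$. Then $\norm{u_L(t)}_2=O(t^{-\alpha})$.
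\end{lemma}

\begin{proof}
By \eqref{eq:tail} and monotonicity, $\cE(t)=O(t^{-\alpha})$. Corollary~\ref{cor:tail} gives $\cS_1(t)=o(t^{-\alpha})$. For $R\le1$, evaluate \eqref{eq:LS} at the diffusion time $t=R^{-2}$:
\[
\ee^{-1}\Theta_A(R)\le\norm{\Pi_Ru_L(t)}_{\rho_0}\le L_1(t)+\cS_1(t)\lesssim\norm{u(t)}_2+\cS_1(t)\lesssim R^{2\alpha}.
\]
The claim follows from Theorem~\ref{thm:linear}(i).
\end{proof}

\subsection{The Wiegner remainder}
The source estimate concerns low frequencies, and the dissipation controls high frequencies only on average in time. The energy inequality turns this into a bound at every time.

\begin{lemma}\label{lem:remainder}
Let $0<\alpha<\alpha_*$ and $\norm{u_L(t)}_2=O(t^{-\alpha})$. Then $\norm{u(t)-u_L(t)}_2=o(t^{-\alpha})$.
\end{lemma}

\begin{proof}
Put $w=u-u_L$ and $W(t)=\int\rho|w|^2(t)\dd x$. Theorem~\ref{thm:upper} gives $\cE(t)\lesssim t^{-\alpha}$. The spectral theorem gives $\norm{u_L(t)}_{(t)}\lesssim\norm{u_L(t/2)}_2\lesssim t^{-\alpha}$.

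\smallskip
\noindent\emph{Step 1: A weak bound.}
Let $v\in H^1_\sigma$ and split it as $\Pi_Rv+(v-\Pi_Rv)$ with $R=K/\sqrt t$. By \eqref{eq:spectral},
\[
|\ip{m(t)}v-(u_L(t),v)_{\rho_0}|\lesssim\bigl(\cS_K(t)+K^{-1}t^{-\alpha}\bigr)\norm v_{(t)}.
\]
For large $t$, \eqref{eq:mass} with $s=T=t$ lets us replace $\rho_0$ by $\rho(t)$ in the second pairing. Thus
\[
|\ip{\rho(t)w(t)}v|\lesssim\bigl(t^\alpha\cS_K(t)+K^{-1}+N(t)^\gamma\bigr)\,t^{-\alpha}\norm v_{(t)}.
\]
The constant does not depend on $K$, so we may take the infimum over $K$. By Corollary~\ref{cor:tail}, there is a function $\delta(t)\to0$ such that
\begin{equation}\label{eq:weakbound}
|\ip{\rho(t)w(t)}v|\le\delta(t)\,t^{-\alpha}\norm v_{(t)}\qquad(v\in H^1_\sigma).
\end{equation}

\smallskip
\noindent\emph{Step 2: A bound on average.}
For a.e.\ large $s$ we may take $v=w(s)$ in \eqref{eq:weakbound} at time $s$. The bounds on $\cE$ and $u_L$ give $\int_{t/2}^t\norm{w(s)}_{(s)}\dd s\lesssim t^{1-\alpha}$. Hence
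\begin{equation}\label{eq:average}
\frac1t\int_{t/2}^tW(s)\dd s=o(t^{-2\alpha}).
\end{equation}

\smallskip
\noindent\emph{Step 3: A bound at every time.}
Expand $E=W+2\ip{\rho w}{u_L}+\int\rho|u_L|^2\dd x$. Using \eqref{eq:weakbound} with $v=u_L(t)$, and then \eqref{eq:mass}, we get
\[
E(t)=W(t)+\norm{u_L(t)}_{\rho_0}^2+o(t^{-2\alpha}).
\]
Fix $\eta\in(0,\frac12)$. For $s\in[(1-\eta)t,t]$,
\[
\norm{u_L(s)}_{\rho_0}^2-\norm{u_L(t)}_{\rho_0}^2=2\int_s^ta_0(u_L,u_L)\dd\tau\le C\eta t^{-2\alpha},
\]
with $C$ independent of $\eta$. So \eqref{eq:SEI} gives $W(t)\le W(s)+C\eta t^{-2\alpha}+o(t^{-2\alpha})$, uniformly for a.e.\ such $s$. Averaging in $s$ and using \eqref{eq:average}, we obtain $\limsup_{t\to\infty}t^{2\alpha}W(t)\le C\eta$. Let $\eta\to0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The two implications are Theorem~\ref{thm:upper} and Lemma~\ref{lem:inverse}. The remainder estimate is Lemma~\ref{lem:remainder}.
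\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:splitting} gives $\norm{u(t)}_2\to0$. The assumption on $\alpha$ reads $0<\alpha<\ell/2$, and $\ell/2\le\alpha_*$. So (i) and (ii) follow from Theorems~\ref{thm:compare} and~\ref{thm:linear}(ii).

Each of the two conditions in (iii) implies the conditions in (i), and hence $\norm{u-u_L}_2=o(t^{-\alpha})$. Under either of them, therefore, $\norm{u(t)}_2\simeq t^{-\alpha}$ for large $t$ if and only if $\norm{u_L(t)}_2\simeq t^{-\alpha}$ for large $t$. By Theorem~\ref{thm:linear}(ii), the latter is equivalent to $m_0\in\frakB^{-2\alpha}_{2,\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Apply Theorem~\ref{thm:compare} to the data of Examples~\ref{ex:one} and~\ref{ex:two}. In the first, $\norm{u_L}_2=O(t^{-1})$ and $\alpha_*<1$. In the second, $\norm{u_L}_2=O(t^{-3/2})$ and $\alpha_*=5/4$.
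\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Lq}]
Let $\alpha_q=\frac d2(\frac1q-\frac12)$ and let $q'$ be the conjugate exponent of $q$. Lemma~\ref{lem:Bernstein} and the Gagliardo-Nirenberg inequality give $\norm g_{q'}\lesssim R^{2\alpha_q}$ for $g\in\cG_R$. This holds for all $q'\in(2,\infty]$ if $d=2$ or $\mu$ is constant, and for $q'\le3p/(3-p)$ if $d=3$. Note that $3p/(3-p)>6$. In these ranges,
\[
\Theta_A(R)\le\rho^*\norm{u_0}_q\sup_{g\in\cG_R}\norm g_{q'}\lesssim R^{2\alpha_q},
\]
and so $\norm{u_L(t)}_2=O(t^{-\alpha_q})$ by Theorem~\ref{thm:linear}(i).

In case (i), either $\alpha_q\le1/2$, or $\mu$ is constant and $\alpha_q\le d/4$. Thus $\alpha_q<\alpha_*$, and Theorem~\ref{thm:compare} applies.

In case (ii), the Fourier transform of $\rho_0u_0$ is continuous and nonzero at the origin. Hence $\Theta(R)\simeq R^{d/2}$ for small $R$. Apply Theorem~\ref{thm:main}(iii) with $\alpha=d/4<1$.

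In case (iii), since $u_0\in L^2$, we may increase $q<6/5$ until $q'\le3p/(3-p)$ and $1/2<\alpha_q<\alpha_*$. Theorem~\ref{thm:upper} then gives
\[
\int_1^\infty\norm{\nabla u}_2\dd t\le\sum_{k\ge0}2^{k/2}\cE(2^k)<\infty .
\]
Hence $\nabla u\in L^1(0,\infty;L^2)$ and $u\in L^1(0,\infty;L^6)$. After the substitution $t=\tan\tau$, the density solves a continuity equation on $(0,\pi/2)$ whose velocity satisfies the hypotheses of (F1). It is therefore continuous in $L^1_{\rm loc}$ up to $\tau=\pi/2$.
\end{proof}

\appendix

\section{Existence of admissible solutions}

\begin{lemma}\label{lem:weak}
Let $(\rho,u)$ be a weak solution. After a modification on a null set of times, $u$ is weakly continuous in $L^2$ with $u(0)=u_0$, the energy $E$ is lower semicontinuous, and \eqref{eq:weak} holds.
\end{lemma}

\begin{proof}
Since $\norm u_4^2\in L^{4/d}(0,\infty)$, the equation gives $\partial_tm\in L^{4/3}(0,T;H^{-1})$ for every $T$. As $m$ is bounded in $L^2$, it has a weakly continuous representative, and $m(0)=m_0$.

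The operators $B(t)v=\Pj(\rho(t)v)$ on $L^2_\sigma$ are self-adjoint, satisfy $\rho_*\le B(t)\le\rho^*$, and are strongly continuous in $t$. Their inverses are then strongly continuous too. Hence $u=B^{-1}m$ is weakly continuous, and so is $\sqrt\rho\,u$. This gives the lower semicontinuity of $E$.

Identity \eqref{eq:weak} holds for smooth solenoidal test fields with compact support in $x$, by the weak continuity of $m$. All its terms are continuous on $L^4(0,T;H^1_\sigma)\cap H^1(0,T;L^2)$, where such fields are dense.
\end{proof}

The next proof restarts the solution in order to discard an energy defect. This device comes from the theory of dissipative solutions; compare \cite{BFH}.

\begin{proposition}\label{prop:exist}
For all data satisfying \eqref{eq:data} there is an admissible weak solution. It also satisfies the energy inequality of Theorem~\ref{thm:Lions}.
\end{proposition}

\begin{proof}
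Set $\tau_0=0$. Given the state at time $\tau_k$, continue it by a solution from Theorem~\ref{thm:Lions}. For this continuation put
\[
\delta_k(t)=E(\tau_k)-E(t)-2\int_{\tau_k}^ta_\tau(u,u)\dd\tau\qquad(t\ge\tau_k).
\]
By Lemma~\ref{lem:weak}, $\delta_k$ is upper semicontinuous. It is nonnegative almost everywhere, and hence everywhere. The set $\{t\ge\tau_k:\delta_k(t)\ge\ee^{-t}\}$ is closed and does not contain $\tau_k$. If it is empty, put $\tau_{k+1}=\infty$ and stop. Otherwise let $\tau_{k+1}$ be its least element. The state at time $\tau_{k+1}$ again satisfies \eqref{eq:data}, and we repeat the construction.

At each restart, $E(\tau_{k+1})\le E(\tau_k)-\ee^{-\tau_{k+1}}$. So only finitely many $\tau_k$ lie in any bounded interval. Since $\rho$ and $m$ match at the junctions, the pieces together solve \eqref{eq:INS} on $[0,\infty)$.

Define $F(t)=E(t)+\delta_k(t)$ on $[\tau_k,\tau_{k+1})$. Then $E\le F\le E+\ee^{-t}$ and $F(0)=E(0)$. The function $F(t)+2\int_0^ta_\tau(u,u)\dd\tau$ is constant on each of these intervals and jumps downward at the junctions. This gives the energy inequality from time $0$, and \eqref{eq:SEI} for all $0\le s\le t$.
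\end{proof}

\section{Changes of variables close to the identity}

\begin{lemma}\label{lem:change}
Let $Y_s(x)=x+\int_0^sb(\tau,x)\dd\tau$ satisfy \eqref{eq:Y} with $\eps\le1/20$. Then $Y_s$ is a bi-Lipschitz map of $\R^d$ onto itself, and $|\det\nabla Y_s-1|\lesssim\eps$. For $Z\in\{Y_s,Y_s^{-1}\}$ and $v\in H^1$,
\begin{align}
\norm{v\circ Z-v}_2&\lesssim\eps\sqrt T\,\norm{\nabla v}_2,\label{eq:comp1}\\
|\nabla(v\circ Z)-(\nabla v)\circ Z|&\lesssim\eps\,|(\nabla v)\circ Z|\quad\text{a.e.},\label{eq:comp2}\\
\norm{\nabla(\Id-\Pj)(v\circ Z)}_2&\lesssim\eps\norm{\nabla v}_2\quad\text{if }\diver v=0.\label{eq:comp3}
\end{align}
If $\phi\in C^1([0,T];H^1)$ and $\psi(s)=\phi(s)\circ Y_s^{-1}$, then $\psi\in L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ and
\begin{equation}\label{eq:comp4}
\norm{\partial_s\psi-(\partial_s\phi)\circ Y_s^{-1}}_{L^2(0,T;L^2)}
\lesssim\eps\Bigl(\norm{\nabla\phi(T)}_2+\int_0^T\norm{\nabla\partial_s\phi}_2\dd s\Bigr).
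\end{equation}
\end{lemma}

\begin{proof}
Put $\zeta=Y_s-\Id$. Then $\operatorname{Lip}\zeta\le6\eps\le3/10$ and $\norm\zeta_\infty\le\eps\sqrt T$. By the contraction principle, the maps $\Id+\theta\zeta$, $0\le\theta\le1$, are bi-Lipschitz bijections with uniform constants. Also $|\nabla Z-\Id|\lesssim\eps$. This gives the bound on the determinant and, by the chain rule, \eqref{eq:comp2}.

For smooth $v$,
\[
v\circ Y_s-v=\int_0^1\bigl((\nabla v)\circ(\Id+\theta\zeta)\bigr)\zeta\dd\theta .
\]
By density this proves \eqref{eq:comp1} for $Z=Y_s$. The case $Z=Y_s^{-1}$ follows by a change of variables. Every $h\in H^1$ satisfies $\norm{\nabla(\Id-\Pj)h}_2=\norm{\diver h}_2$. So \eqref{eq:comp3} follows from \eqref{eq:comp2} on taking the trace.

For \eqref{eq:comp4}, suppose first that $b$ and $\phi$ have been mollified in $x$. Differentiating $\psi(s,Y_s(x))=\phi(s,x)$ gives
\[
(\partial_s\psi)\circ Y_s-\partial_s\phi=-\nabla\phi\,(\nabla Y_s)^{-1}b .
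\]
Let $\Phi(x)=|\nabla\phi(T,x)|+\int_0^T|\nabla\partial_s\phi(s,x)|\dd s$, so that $|\nabla\phi(s,x)|\le\Phi(x)$ for all $s$. Change variables and integrate in $s$ first. The square of the left-hand side of \eqref{eq:comp4} is then at most
\[
C\int\Phi(x)^2\int_0^T|b(s,x)|^2\dd s\dd x\le C\eps^2\norm\Phi_2^2 .
\]
Minkowski's inequality gives \eqref{eq:comp4} in this case.

Mollification in $x$ preserves \eqref{eq:Y} and does not increase the right-hand side of \eqref{eq:comp4}. As it is removed, the maps and their inverses converge uniformly, with uniform Lipschitz constants. Hence the mollified versions of $\psi$ and $(\partial_s\phi)\circ Y_s^{-1}$ converge in $L^2(0,T;L^2)$. The general case follows by weak lower semicontinuity.
\end{proof}

\end{document}
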